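\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\ep{{\epsilon}}
\newcommand\sfn{{\mathsf n}}
\newcommand\emb{\operatorname{emb}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Isometric embeddings and arithmetic complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Riemannian metric given by a formula with $s$ variables,
terms and nonscalar operations has a global smooth isometric embedding
into a Euclidean space of dimension $O(s)$. Write $n$ for the dimension
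of the manifold and $\omega$ for the exponent of matrix multiplication.
The whole space $SL(k,\bR)/SO(k)$ then embeds in dimension
$O(n^{\omega/2+\ep})$, every manifold locally isometric to it embeds in
dimension $O(n^{3/2})$, and every left-invariant metric on a classical
matrix group embeds in dimension $O(n^{1.92})$. The general embedding
theorems use about $n^2/2$ dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Every Riemannian manifold of dimension $n$ has a smooth isometric
embedding into a Euclidean space \cite{N2}, and $n^2/2+O(n)$ dimensions
are enough \cite{Gr,Gu}. A generic metric needs $n(n+1)/2$ dimensions,
even locally \cite{GR}. The parameter count behind this lower bound says
nothing about any particular metric.

It is an old problem to decide how many dimensions are needed by the
metrics that occur in geometry, especially the homogeneous ones; see
\cite{GR,AK,AH}. Few dimensions suffice when there is an explicit
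construction. Hyperbolic space immerses in dimension $6n-5$ \cite{Bl},
and many compact symmetric spaces embed in about $2n$ dimensions
\cite{Ko}. Noncompact spaces such as $SL(k,\bR)/SO(k)$ have equally small
models, but in pseudo-Euclidean space. For global Euclidean embeddings of
these spaces, of their quotients, and of arbitrary left-invariant metrics
on the classical groups, we know of no published bound of order less than
$n^2$.

In this paper, we show that the negative directions of a pseudo-Euclidean
model can be removed, at a cost proportional to the number of
multiplications needed to compute the model, Theorem \ref{t:main}. We
first treat models which lie near each point in a spacelike subspace of
small dimension, Theorem \ref{t:spacelike}. The proof starts from a $C^1$
isometric embedding \cite{N1} and glues its linear approximations one
coordinate at a time, so that few error terms are present at any point.
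The general case is reduced to this one by a variant of Finsler's lemma
\cite{Fi}.

As a consequence, none of the three families above needs a quadratic
number of dimensions. The explicit bounds are listed in sections
\ref{s:sym}--\ref{s:left}. They are upper bounds only. Their order is
optimal for locally symmetric spaces of noncompact type whose irreducible
factors have bounded dimension, such as Hilbert modular varieties; in the
other cases we do not determine the optimal exponent.

\section{Programs, flat bundles and elementary maps}

In this section, we fix the terminology and construct the maps of a few
variables from which the embeddings are assembled.

\subsection{The embedding dimension}\label{s:emb}
Riemannian manifolds are connected, and compact ones may have a boundary.
Maps are $C^\infty$ unless we say otherwise. A domain is a compact
connected submanifold of codimension zero. Products of $1$-forms are
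symmetric. Let $\emb(M)$ be the least $q$ for which $(M,g)$ has an
isometric embedding into $\bR^q$.

\begin{theorem}[\cite{N1}]\label{t:nash}
A compact Riemannian $n$-manifold has a $C^1$ isometric embedding into
$\bR^{2n+1}$.
\end{theorem}

If there is a boundary, one applies the result of \cite{N1} to the double.

A cube in $\bR^q$ embeds isometrically into any nonempty open subset of
any sphere about the origin of $\bR^{3q}$. Indeed, pick a point of the
subset whose $q$ components in $\bR^3$ are nonzero, and take a product of
long embedded arcs in small caps of the corresponding $2$-spheres.

\subsection{Programs}
\begin{definition}
A \emph{program of length $s$} on an open set $O\subset\bR^m$ is a
sequence of functions $w_j=\phi_j(\lambda_j)$ on $O$, $1\le j\le s$. Here
$\lambda_j$ is a real linear combination of the coordinates and of
$w_1,\dots,w_{j-1}$, and $\phi_j$ is a smooth function of one variable,
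defined near $\lambda_j(O)$. The program \emph{computes} every linear
combination of $1$, the coordinates and the $w_j$.
\end{definition}

Linear operations are free, a product $uv=\frac14(u+v)^2-\frac14(u-v)^2$
takes two steps, and a division by a nowhere vanishing function takes
three. Thus upper bounds for nonscalar complexity \cite{BCS} give short
programs. In particular, the product of two real $k\times k$ matrices is
computed by a program of length $O_\ep(k^{\omega+\ep})$ for every
$\ep>0$. The exponent $\omega$ is the same over the real and the complex
numbers, and $\omega<2.372$ \cite{A}. The preprint \cite{O} gives
$\omega\le 9/4$.

\subsection{Flat bundles}
Let $E\to M$ be a flat real vector bundle with a parallel symmetric
bilinear form $\langle~,~\rangle$, and let $x$ be a section. Over a small
ball we always identify the fibres by parallel transport. We say that $x$
\emph{presents} $g$ if $\langle dx,dx\rangle=g$.

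For $b\in M$, let $S_b\subset E_b$ be the smallest subspace containing
the values of $dx$ on some neighborhood of $b$. A linear functional
$\lambda$ vanishes on $S_b$ exactly when $\lambda(x)$ is constant near
$b$. For $b'$ near $b$, we have $S_{b'}\subset S_b$.

\begin{definition}
The \emph{width} of $x$ is $\max_b\dim S_b$. The section $x$ is
\emph{locally spacelike} if the form is positive definite on every $S_b$.
\end{definition}

The rank of $E$ may be far larger than the width. To \emph{adjoin} a
function to $x$ is to add a trivial line bundle to $E$, with that
function as the new component.

\subsection{A map of two variables}
Call a pair of smooth functions $(\sigma,\nu)$ on $\bR$ \emph{admissible}
if:
\begin{enumerate}
\item $\sigma\ge0$, and $\nu=0$ wherever $\sigma=0$;
\item the boundary of $\{\sigma>0\}$ is discrete, and near each boundary
point $t_0$ one has $\sigma=e^{-1/|t-t_0|}$ and $\nu=u\sigma'$ on
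$\{\sigma>0\}$, with $u$ smooth near $t_0$.
\end{enumerate}

\begin{lemma}\label{l:Phi}
For an admissible pair, there is a map $\Phi:\bR\times[-1,1]\to\bR^5$,
vanishing where $\sigma(t)=0$, such that
\begin{equation}\label{e:Phi}
|d\Phi|^2=(d(\sigma y))^2-\nu^2y^2dt^2+c\,dt^2,\qquad
c=4\nu^2+13\sigma'^2.
\end{equation}
\end{lemma}

\begin{proof}
On $\{\sigma>0\}$, set $\gamma=\sigma e^{\sqrt{-1}\vartheta}$, where
$\vartheta'=\nu/\sigma$. The derivatives of $\vartheta$ grow at most
polynomially at a boundary point, so $\gamma$ extends smoothly by zero.
Moreover $|\gamma'|^2=\sigma'^2+\nu^2$. Define
\[
\Phi=\bigl(\gamma\sqrt{4-y^2},\ \sigma\sqrt{8+2y^2},\
\sigma e^{\sqrt{-1}\varphi(y)}\bigr),\qquad
\varphi'^2=1-\frac{y^2}{4-y^2}-\frac{2y^2}{4+y^2}\ge\frac4{15}.
\]
Then $|d\Phi|^2=\sigma^2dy^2+2\sigma\sigma'y\,dt\,dy+
\bigl(\sigma'^2(13+y^2)+\nu^2(4-y^2)\bigr)dt^2$.
\end{proof}

Call $a:\bR\to[0,\pi/2]$ an \emph{admissible angle} if $(\sin a,a')$ is
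admissible. This only prescribes $a$ near the boundary of $\{a>0\}$. For
such a pair, (\ref{e:Phi}) becomes
\begin{equation}\label{e:cut}
(d(y\cos a))^2+|d\Phi|^2=dy^2+c(t)\,dt^2.
\end{equation}

\subsection{Control functions}
We use the shifted families of cubes of Kolmogorov and Ostrand \cite{Os}.
Fix $N$ and put $r=N+1$. For $1\le\tau\le r$, let $\Gamma_\tau$ be the
set of points of $\bR^N$ with some coordinate in $\tau/r+\bZ$. Its
complement is a disjoint union of open unit cubes.

\begin{lemma}\label{l:control}
There are functions $T_1,\dots,T_r:\bR^N\to[0,1]$, a constant $\kappa>0$
and an injective map $G:\bR^N\to\bR^{6N}$ such that:
\begin{enumerate}
\item at every point, some $T_\tau$ equals $1$;
\item $T_\tau=0$ within distance $1/(5r)$ of $\Gamma_\tau$;
\item $|dG|^2+\kappa\sum_\tau dT_\tau^2$ is the Euclidean metric.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a $1$-periodic admissible angle which equals $\pi/2$ within
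$1/(5r)$ of $\bZ$ and vanishes at distance at least $1/(3r)$ from $\bZ$.
Put
\[
T_{\tau,j}(p)=\prod_{i\le j}\cos a(p_i-\tau/r),\qquad T_\tau=T_{\tau,N}.
\]
Then (2) is clear. For each $i$, at most one $\tau$ has
$a(p_i-\tau/r)\ne0$, and $r>N$; this gives (1).

Let $\Phi_{\tau j}=\Phi(p_j-\tau/r,T_{\tau,j-1})$. By (\ref{e:cut}),
\[
dT_{\tau,j}^2+|d\Phi_{\tau j}|^2=dT_{\tau,j-1}^2+c(p_j-\tau/r)\,dp_j^2.
\]
For fixed $j$, the $\Phi_{\tau j}$ have disjoint supports, so their sum
$\Phi_j$ satisfies $|d\Phi_j|^2=\sum_\tau|d\Phi_{\tau j}|^2$. For $K$
large, define $\beta$ by $\beta'(t)=(K-\sum_\tau c(t-\tau/r))^{1/2}>0$.
Summing over $\tau$ and $j$ proves (3) for $\kappa=1/K$ and
$G=\sqrt\kappa\,(\Phi_j,\beta(p_j))_{j}$.
\end{proof}

\subsection{Noncompact manifolds}
\begin{lemma}\label{l:noncompact}
If $\emb(K)\le q$ for every domain $K\subset M$, then
$\emb(M)\le42q+6$.
\end{lemma}

\begin{proof}
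We first claim that, for disjoint closed subsets $K_\pm$ of a domain $K$,
there is an isometric map $(u,H):K\to\bR\times\bR^{7q}$ with $H$
injective and $\pm u>0$ on $K_\pm$. Embed $K$ in $\bR^q$, and rescale
Lemma \ref{l:control}, for $N=q$, so that no cube meets both $K_+$ and
$K_-$. Change the sign of $T_\tau$ on those of its cubes that meet $K_-$.
The map $(\sqrt\kappa\,T,G)$ remains smooth and isometric. After a
rotation of $\bR^{q+1}$, its first coordinate is a positive multiple of
$\sum_\tau T_\tau$, which proves the claim.

Let $h:M\to[0,\infty)$ be proper. For $i\ge0$, choose a domain
$K_i\supset\{h\le4i+4\}$ and such a map $(u_i,H_i)$ on it, with $u_i>0$
where $h=4i$ and $u_i<0$ where $|h-4i|\ge1$. Fix $c_i>0$ with $u_i>c_i$
on $\{h=4i\}$. Let $\alpha_i:\bR\to[0,\pi/4]$ equal $\pi/4$ on
$(-\infty,0]$ and $0$ on $[c_i,\infty)$. On
$Z_i^\pm=\{0\le\pm(h-4i)\le2\}$, set
\[
w_i=\cos\alpha_i(u_i),\qquad w_{i\pm1}=\sin\alpha_i(u_i),
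\]
and let the other $w_j$ vanish. The $w_i$ are smooth, $\sum w_i^2=1$, and
$w_i$ is supported in $\{|h-4i|<4\}$.

For small enough $\ep_i>0$, we may define $\beta_i^\pm$ by
\[
(\beta_i^\pm)'=\bigl(1-(\ep_i^2\tan^2\alpha_i+\ep_{i\pm1}^2)
\alpha_i'^2\bigr)^{1/2},\qquad \beta_i^\pm(u)=u\text{ for }u\ge c_i.
\]
Let $v_i=\beta_i^\pm(u_i)$ where $\pm(h-4i)\ge0$. Compose $(v_i,H_i)$
with an embedding from section \ref{s:emb}, to get a map $J_i$ into the
sphere of radius $\ep_i$ in $\bR^{21q+3}$. We arrange that the directions
$J_i/\ep_i$ lie in pairwise disjoint open sets. The map
\[
\Bigl(\sum_{i\text{ even}}w_iJ_i,\ \sum_{i\text{ odd}}w_iJ_i\Bigr)
\]
induces $\sum_i\bigl(w_i^2(dv_i^2+|dH_i|^2)+\ep_i^2dw_i^2\bigr)$. This
equals $g$ on every $Z_i^\pm$, by the choice of $\beta_i^\pm$. At each
point one of the two components is nonzero. Its direction determines $i$,
locally constantly, and then the point of $K_i$, continuously. So the map
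is an embedding.
\end{proof}

\section{Locally spacelike sections}\label{s:spacelike}

\subsection{The statement and a $C^1$ solution}
This section is devoted to the following result, in which neither the
rank of $E$ nor the signature of the form is restricted.

\begin{theorem}\label{t:spacelike}
Let $M$ be compact. If its metric is presented by a locally spacelike
section $x$ of width at most $s$, then $\emb(M)\le114s+70$.
\end{theorem}

Let $n=\dim M\le s$, and put $N=6s+3$ and $r=N+1$. We make two
reductions. First, replace $E$ by $E\oplus E^*$, with the quadratic form
$\langle v,v\rangle+2\lambda(v)$, and $x$ by $(x,0)$. The form is now
nondegenerate. Second, adjoin a large constant to $x$, as a new positive
direction. By compactness, every point then has a neighborhood on which
the \emph{values} of $x$ span a positive definite subspace of dimension
at most $s+1$. Let $P(b,\rho)$ be the span of the values of $x$ on the
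ball of radius $\rho$ about $b$.

\begin{lemma}\label{l:formal}
There exist $\rho>0$, a pseudo-Euclidean space $V$ containing the
Euclidean space $\bR^N$, a $C^1$ embedding $f:M\to\bR^N$, and a
continuous family of linear isometric embeddings $A_b:E_b\to V$, such that
\[
A_bx(b)=f(b),\qquad A_b\,dx_b=df_b,\qquad A_bP(b,\rho)\subset\bR^N.
\]
\end{lemma}

\begin{proof}
The vector $x(b)$ and the image of $dx_b$ span a positive definite space
$R_b$ of dimension $n+1$. Write $x=\varrho x_1$ with $\varrho>0$ and
$\langle x_1,x_1\rangle=1$. Then $\langle dx_1,dx_1\rangle$ is a
Riemannian metric. By section \ref{s:emb}, it is induced by a $C^1$
embedding $f_1$ into the unit sphere of $\bR^{6n+3}\subset\bR^N$. Put
$f=\varrho f_1$. The first two conditions define an isometry $A_b$ on
$R_b$.

Take a fine triangulation of $M$ and a small $\rho$. For a simplex
$\Delta$, let $P_\Delta$ be the span of $x$ on the $\rho$-neighborhood of
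the closed star of $\Delta$. It is positive definite, has dimension at
most $s+1$, and is contained in $P_{\Delta'}$ for every face $\Delta'$ of
$\Delta$. We extend $A$ over the skeleta so that
$A_bP_\Delta\subset\bR^N$ for $b\in\Delta$.

Given $A$ on $\partial\Delta$, first extend over $\Delta$ its restriction
to the orthogonal complement of $R_b$ in $P_\Delta$. The possible values
form a Stiefel manifold, which is $(n-1)$-connected because
$N-\dim P_\Delta\ge n$. Then extend its restriction to $P_\Delta^\perp$.
The possible values now form an indefinite Stiefel manifold, which is
homotopy equivalent to a product of two ordinary ones. It is
$(n-1)$-connected if both indices of $V$ are large enough.
\end{proof}

\subsection{Cells and coordinates}
Fix auxiliary Euclidean norms $|\cdot|$ on $E$ and $V$. The construction
has two parameters. We choose $\eta>0$ small, and then $\delta>0$ small
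in terms of $\eta$. In the rest of section \ref{s:spacelike}, $C$ denotes
constants independent of $\eta$ and $\delta$, and $\asymp$ denotes
equality up to such factors.

A \emph{cell of color $\tau$} is a nonempty set $U=f^{-1}(\delta Q)$,
where $Q$ is a component of $\bR^N\setminus\Gamma_\tau$. Cells are open,
cells of the same color are disjoint, and their diameters are at most
$C\delta$. Choose $b_U\in U$. Extend $A_U=A_{b_U}$ and
$P_U=P(b_U,2\cdot4^{-\tau}\rho)$ over $U$ by parallel transport. Then
\begin{equation}\label{e:nested}
A_UP_U\subset\bR^N,\qquad
P(b,4^{-\tau}\rho)\subset P_U\subset P(b,4^{1-\tau}\rho)\quad(b\in U).
\end{equation}

Choose a parallel basis $e_0,\dots,e_\ell$ of $E$ over $U$, such that
$e_0=x(b_U)$, the vectors $e_0,\dots,e_m$ span $P_U$, and the others span
$P_U^\perp$. Here $m$ depends on $U$. The form is uniformly positive on
the spaces $P_U$, so we may assume that these bases and their duals are
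bounded by $C$.

For $\xi=(v,w)\in E\oplus V$, write $w=A_Uv_1+\delta\sfn$ with
$\sfn\perp A_UE$. Define $y,z\in\bR^{\ell+1}$ by
\[
v+v_1=y_0e_0+\delta\sum_{i\ge1}y_ie_i,\qquad
z_0=\frac{\langle v-v_1,e_0\rangle}{\delta^2},\qquad
z_i=\frac{\langle v-v_1,e_i\rangle}{\delta}\quad(i\ge1),
\]
and put $\zeta=(z,\sfn)$. This is a rescaled form of the classical
passage from a pair of isometric maps to an infinitesimal bending. The
coordinates $(y,\zeta)$ are parallel over $U$, and
\begin{equation}\label{e:Q}
\mathcal Q(\xi):=\delta^{-2}(\langle v,v\rangle-\langle w,w\rangle)
=y\cdot z-\langle\sfn,\sfn\rangle.
\end{equation}
To compare different cells, we use the following norms on $E_b$ and $V$:
\[
\|v\|_b=\min_{c\in\bR}\bigl(|c|+\delta^{-1}|v-cx(b)|\bigr),\qquad
\|u\|_b^*=\delta^{-1}|u|+\delta^{-2}|\langle u,f(b)\rangle|.
\]

\begin{lemma}\label{l:close}
Let $b\in U$, and let $L\subset E_b\oplus V$ be a subspace depending
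smoothly on a parameter $p$. The following conditions are equivalent, up
to a change of $C$:
\begin{enumerate}
\item $L$ is the graph of a linear map $\hat A:E_b\to V$ with
\[
\|(\hat A-A_b)v\|_b^*+\delta\|(\partial_p\hat A)v\|_b^*\le C\eta\|v\|_b;
\]
\item $L$ is given by an equation $\zeta=Xy$, with
$|X|+\delta|\partial_pX|\le C\eta$.
\end{enumerate}
When they hold, $|y|\asymp\|v\|_b$ on $L$.
\end{lemma}

We say in this case that $L$ is \emph{close to $A_b$}.

\begin{proof}
Put $u=w-A_Uv=A_U(v_1-v)+\delta\sfn$. We have
$\langle u,f(b_U)\rangle=-\delta^2z_0$, and $x$ and $f$ vary by at most
$C\delta$ on $U$. It follows that
\begin{equation}\label{e:norms}
|\zeta|\asymp\|u\|_b^*,\qquad |y|\asymp\|v+v_1\|_b,\qquad
\|v_1-v\|_b\le C|\zeta|.
\end{equation}

Let $B=A_U-A_b$ and $x=x(b)$. Uniformly as $\delta\to0$, we have
$|B|=o(1)$. The map $b'\mapsto A_Ux(b')-f(b')$ vanishes at $b_U$ and has
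differential $(A_U-A_{b'})dx$, so $|Bx|=o(\delta)$. Since $A_U$ and $A_b$
are isometries,
\[
\langle Bv',f(b)\rangle=-\langle A_Uv',Bx\rangle,\qquad
2\langle Bx,f(b)\rangle=-\langle Bx,Bx\rangle.
\]
Writing $v=cx+\delta v'$, we obtain $\|Bv\|_b^*\le o(1)\|v\|_b$.

Consider the linear change of coordinates from $(v,w-A_bv)$, with the
norms $\|\cdot\|_b$ and $\|\cdot\|_b^*$, to $(y,\zeta)$. By
(\ref{e:norms}) and the last estimate, this change and its inverse are
block matrices $(m_{ij})$ with $|m_{ij}|\le C$ and $|m_{21}|\le\eta$.
Multiplying the two shows that $|m_{11}^{-1}|\le C$ for both. Such a
matrix takes the graph of $X$ to the graph of
$(m_{21}+m_{22}X)(m_{11}+m_{12}X)^{-1}$. It does not depend on $p$, and
the assertions follow.
\end{proof}

\subsection{Gluing}
Fix disjoint closed intervals $I_0<I_1<\dots<I_\ell$ in
$(\frac14,\frac34)$. Let $\sigma_i$ be supported in $I_i$, with
$(\sigma_i,0)$ admissible. Let $D_i$ equal $1$ to the left of $I_i$ and
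$0$ to the right, and arrange that $\sigma_i=1$ on the support of $D_i'$.
These functions do not depend on $\eta$ or $\delta$. Put
\[
D=\operatorname{diag}(D_i),\qquad
\Sigma=\operatorname{diag}(\sigma_i^2),\qquad R=\eta^{-1/2}.
\]
In the coordinates of a cell, say that $\xi$ is \emph{$t$-related} to
$\xi'$ if
\begin{equation}\label{e:related}
y'=D(t)y-R\Sigma(t)z',\qquad z=D(t)z'+\eta\Sigma(t)y,\qquad\sfn=\sfn'.
\end{equation}
For $t\le\frac14$ this says that $\xi=\xi'$.

For $p\in\bR^N$, let $t_\tau(p)=T_\tau(p/\delta)$. Define open subsets of
$M\times\bR^N$ by
\[
\Omega=\{(b,p):|p-f(b)|<\delta/(6r)\},\qquad
\Omega_\tau=\Omega\cap\bigcup_{j\le\tau}\{t_j>\tfrac34\}.
\]
By Lemma \ref{l:control}, $\Omega_r=\Omega$. Moreover, if
$(b,p)\in\Omega$ and $t_\tau(p)>0$, then $b$ lies in a unique cell $U$ of
color $\tau$. Starting from $\Omega_0=\emptyset$, we define subspaces
$L^\tau(b,p)\subset E_b\oplus V$ for $(b,p)\in\Omega_\tau$:
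\begin{enumerate}
\item[(a)] where $t_\tau>\frac34$, $L^\tau$ is the graph of $A_U$;
\item[(b)] on $\Omega_{\tau-1}\cap\{t_\tau>0\}$, $L^\tau$ consists of the
vectors that are $t_\tau$-related, in the coordinates of $U$, to a vector
of $L^{\tau-1}$;
\item[(c)] on $\Omega_{\tau-1}\cap\{t_\tau<\frac14\}$,
$L^\tau=L^{\tau-1}$.
\end{enumerate}

\begin{lemma}\label{l:glue}
These definitions agree on overlaps. The subspace $L^\tau$ is smooth in
$p$, locally parallel in $b$, and close to $A_b$. It is the graph of a
map $\hat A^\tau$ with $\hat A^\tau P(b,4^{-\tau}\rho)\subset\bR^N$.
\end{lemma}

\begin{proof}
We argue by induction on $\tau$; only case (b) needs proof. By Lemma
\ref{l:close}, $L^{\tau-1}$ is given by $z'=Zy'$ and $\sfn'=Yy'$. The
maps $Z,Y$, and $\delta$ times their $p$-derivatives, are bounded by
$C\eta$. Since $R|Z|\le C\eta^{1/2}$, the relations (\ref{e:related})
are equivalent to
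\begin{equation}\label{e:solve}
y'=(1+R\Sigma Z)^{-1}Dy,\qquad z=DZy'+\eta\Sigma y,\qquad\sfn=Yy'.
\end{equation}
As $\delta|\partial_pt_\tau|\le C$, this shows that $L^\tau$ is close to
$A_b$. It also shows that (b) agrees with (a) and (c).

By (\ref{e:nested}), it remains to prove that $\hat A^\tau v\in\bR^N$
for $v\in P_U$, and we know that $\hat A^{\tau-1}P_U\subset\bR^N$.
Suppose first that $t_\tau$ lies to the right of $I_m$, so that
$D_i=\sigma_i=0$ for $i\le m$. The vector $(v,A_Uv)$ has $\zeta=0$, and
$y_i=0$ for $i>m$. It is therefore related to $0$, and
$\hat A^\tau v=A_Uv\in\bR^N$.

Otherwise $D_i=1$ and $\sigma_i=0$ for $i>m$. Let $\xi=(v,\hat A^\tau v)$
be related to $\xi'=(v',\hat A^{\tau-1}v')$. The difference $\xi-\xi'$
has $\sfn=0$, and $y_i=z_i=0$ for $i>m$, so it lies in
$P_U\oplus A_UP_U$. Hence $v'\in P_U$, and
$\hat A^\tau v\in\hat A^{\tau-1}v'+A_UP_U\subset\bR^N$.
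\end{proof}

Put $\hat A=\hat A^r$. Then $\hat A(b,p)x(b)\in\bR^N$, and condition (1)
of Lemma \ref{l:close} gives
\[
|\hat Ax-f|\le C\eta\delta,\qquad|(\partial_p\hat A)x|\le C\eta,\qquad
|\hat A-A_b|\le C\eta.
\]
Thus $p\mapsto\hat A(b,p)x(b)$ is a contraction of the ball
$|p-f(b)|<\delta/(6r)$ into the concentric ball of half the radius. Let
$F(b)$ be its fixed point. By the implicit function theorem, $F$ is
smooth, and
\[
dF=(1-(\partial_p\hat A)x)^{-1}\hat A\,dx,\qquad |dF-df|\le C\eta.
\]
So $F:M\to\bR^N$ is $C^1$-close to $f$, and it is an embedding. From now
on we set $p=F(b)$, so that $t_\tau$ and $L^\tau$ depend on $b$ alone.

\subsection{The error terms}
Let $W_\tau=\bigcup_{j\le\tau}\{t_j>\frac34\}\subset M$. We define smooth
sections $\xi^\tau$ of $E\oplus V$, with support in $W_\tau$ and values
in $L^\tau$, by descending induction from $\xi^r=(x,F)$.

On $W_{\tau-1}$, let $\xi^{\tau-1}$ be the vector of $L^{\tau-1}$ given
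by (\ref{e:solve}); where $t_\tau<\frac14$ this means
$\xi^{\tau-1}=\xi^\tau$. Put $\xi^{\tau-1}=0$ on $\{t_\tau>\frac34\}$,
and also outside the support of $\xi^\tau$. These three open sets cover
$M$, and the definitions agree on overlaps. Since $W_0$ is empty,
$\xi^0=0$, and therefore
\begin{equation}\label{e:telescope}
\delta^{-2}(g-|dF|^2)=\sum_{\tau=1}^r
\bigl(\mathcal Q(d\xi^\tau)-\mathcal Q(d\xi^{\tau-1})\bigr).
\end{equation}
Wherever $t_\tau>0$, the vector $\xi=\xi^\tau$ is $t_\tau$-related to
$\xi'=\xi^{\tau-1}$. From $\|x(b)\|_b\le1$, Lemma \ref{l:close} and
(\ref{e:solve}), we get $|y|\le C$ and $|z'|\le C\eta$ there.

\begin{lemma}\label{l:error}
For each $\tau$, there is a map $\Psi_\tau:M\to\bR^{13}$ with
\[
|d\Psi_\tau|^2=\mathcal Q(d\xi^\tau)-\mathcal Q(d\xi^{\tau-1})
+\kappa\,dt_\tau^2,
\]
where $\kappa$ is the constant in Lemma \ref{l:control}.
\end{lemma}

\begin{proof}
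Write $t=t_\tau$. By (\ref{e:Q}) and (\ref{e:related}), on $\{t>0\}$ the
difference $\mathcal Q(d\xi^\tau)-\mathcal Q(d\xi^{\tau-1})$ equals
$\sum_ih_i$, where
\[
h_i=\eta\,dy_i\,d(\sigma_i^2y_i)+R\,dz'_i\,d(\sigma_i^2z'_i)
+D_i'\,dt\,(z'_i\,dy_i-y_i\,dz'_i).
\]
Put
\[
Y_i=\sqrt{\eta/2}\,y_i,\qquad Z_i=\sqrt{R/2}\,z_i',\qquad
w_i=Y_i+\sqrt{-1}\,Z_i,\qquad\theta_i=-D_i/\sqrt{\eta R},
\]
and $\nu_i=\sqrt2\,\sigma_i'+\theta_i'$. Since $\sigma_i=1$ on the
support of $\theta_i'$, the pair $(\sigma_i,\nu_i)$ is admissible, and
$\nu_i^2=2\sigma_i'^2+\theta_i'^2$. We have the identities
\begin{align*}
dy\,d(\sigma^2y)&=(d(\sigma y))^2-\sigma'^2y^2dt^2,\\
|d(e^{\sqrt{-1}\theta_i}\sigma_iw_i)|^2&=|d(\sigma_iw_i)|^2
+D_i'\,dt\,(z_i'\,dy_i-y_i\,dz_i')+\theta_i'^2|w_i|^2dt^2.
\end{align*}
Together they give
\[
h_i=|d(e^{\sqrt{-1}\theta_i}\sigma_iw_i)|^2+|d(\sigma_iw_i)|^2
-\nu_i^2|w_i|^2dt^2.
\]

We have $|Y_i|,|Z_i|<\lambda$ for a constant $\lambda=C\sqrt\eta$. Let
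$\Phi_i$ and $c_i$ be given by Lemma \ref{l:Phi} for $(\sigma_i,\nu_i)$,
and set
\[
\Psi=\sum_i\bigl(e^{\sqrt{-1}\theta_i}\sigma_iw_i,\
\lambda\Phi_i(t,Y_i/\lambda),\ \lambda\Phi_i(t,Z_i/\lambda)\bigr)
\in\bR^{12}.
\]
This map vanishes where $t<\frac14$, so it extends by zero to $M$. Its
summands have disjoint supports, and hence
$|d\Psi|^2=\sum_ih_i+2\lambda^2\sum_ic_i\,dt^2$. Now
$c_i\le C\eta^{-1/2}$, so
$2\lambda^2\sum_ic_i\le C\sqrt\eta<\kappa$. Take
$\Psi_\tau=(\Psi,\beta(t))$, where
$\beta'=(\kappa-2\lambda^2\sum_ic_i)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spacelike}]
By Lemma \ref{l:control}, the map $G(F/\delta)$ is injective and induces
$\delta^{-2}|dF|^2-\kappa\sum_\tau dt_\tau^2$. By (\ref{e:telescope}) and
Lemma \ref{l:error},
\[
\delta\,\bigl(G(F/\delta),\Psi_1,\dots,\Psi_r\bigr)
\]
is an isometric embedding. It has $6N+13r=114s+70$ components.
\end{proof}

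\section{Metrics of small complexity}

In this section, all implied constants are absolute, except that they may
depend on $\ep$ where this is indicated.

\subsection{Relations in one variable}
\begin{proposition}\label{p:relations}
Let $M$ be compact, and let its metric be presented by a section $x$ of
width at most $s$. Suppose that $x$ satisfies finitely many identities
$\mu_j(x)=\phi_j(\lambda_j(x))$, where $\lambda_j,\mu_j$ are parallel
sections of $E^*$ and $\phi_j:\bR\to\bR$. Assume that for every $b\in M$:
\begin{enumerate}
\item all but at most $s$ of the functions $\lambda_j(x)$ are constant
near $b$;
\item the form is positive definite on the subspace of $S_b$ annihilated
by all the functionals
$\vartheta_j=\mu_j-\phi_j'(\lambda_j(x(b)))\lambda_j$.
\end{enumerate}
Then $\emb(M)\le456s+70$.
\end{proposition}

\begin{proof}
The union of the $S_b$ is closed in $E$. By (2) and compactness, there
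are $K,\ep>0$ such that
\begin{equation}\label{e:finsler}
\langle v,v\rangle+K\sum_j\vartheta_j(v)^2-2\ep\sum_j\lambda_j(v)^2>0
\qquad(b\in M,\ 0\ne v\in S_b).
\end{equation}
Let $\chi_0,\chi_1:\bR\to\bR$ be smooth staircase functions, uniformly
close to the identity, such that near every point one of the two is
constant. On a compact interval containing the values of $\lambda_j(x)$,
define $r_{j0},r_{j1},\beta_j$ by
\[
r_{ji}'=\phi_j'-\phi_j'\circ\chi_i,\qquad
\beta_j'=\bigl(\ep-2K(r_{j0}'^2+r_{j1}'^2)\bigr)^{1/2}.
\]
The radicand is positive if the steps are small enough. Adjoin these
three functions of $\lambda_j(x)$ to $x$, for every $j$. Denote a vector
of the enlarged bundle by $(v,\dot r,\dot\beta)$, and use the form
\begin{equation}\label{e:newform}
\langle v,v\rangle+\sum_j\bigl(2K\dot r_{j0}^2+2K\dot r_{j1}^2
+\dot\beta_j^2-\ep\lambda_j(v)^2\bigr).
\end{equation}
The new section presents the same metric, and by (1) its width is at most
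$4s$.

Let $(v,\dot r,\dot\beta)$ lie in the new space $S_b$; then $v$ lies in
the old one. For each $j$, there is an $i$ such that $\phi_j-r_{ji}$ is
affine near $\lambda_j(x(b))$. This is an affine relation among the
components of the section near $b$, and it gives
$\vartheta_j(v)=\dot r_{ji}-r_{ji}'\lambda_j(v)$. Hence
\[
K\vartheta_j(v)^2\le2K\dot r_{ji}^2+\ep\lambda_j(v)^2.
\]
So (\ref{e:newform}) is at least the left side of (\ref{e:finsler}), and
it is positive if $v\ne0$. It is clearly positive on nonzero vectors with
$v=0$. The new section is thus locally spacelike, and Theorem
\ref{t:spacelike} applies.
\end{proof}

\subsection{The embedding theorem}
\begin{theorem}\label{t:main}
Let $M$ be a submanifold of an open set $O\subset\bR^m$, with a
Riemannian metric of the form
\[
g=\sum_{i=1}^t a_i\,du_i\,dv_i.
\]
Suppose that a program of length $s$ on $O$ computes the $a_i,u_i,v_i$,
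and also functions which vanish on $M$ and whose differentials have
common kernel $T_bM$ at every $b\in M$. Then
\[
\emb(M)=O(m+s+t).
\]
\end{theorem}

When $M=O$, no defining functions are needed.

\begin{proof}
By Lemma \ref{l:noncompact}, it is enough to treat a domain of $M$. We
may then assume that the $\phi_j$ are defined on $\bR$. Since
\[
2a\,du\,dv=d(au)\,dv+d(av)\,du-da\,d(uv),
\]
adding $6t$ steps to the program makes $g$ a quadratic form, with
constant coefficients, in the differentials of computed functions. Thus
$g$ is presented by the restriction of the map
$x:O\to\bR^{m+s+6t}$ which lists the coordinates and the steps.

Apply Proposition \ref{p:relations} to the identities
$w_j=\phi_j(\lambda_j)$. A vector annihilated by all the $\vartheta_j$
has the form $dx_b(v)$ with $v\in\bR^m$. The defining functions of $M$
are affine in $x$ and constant on $M$. So if this vector lies in $S_b$,
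then $v\in T_bM$, and the form takes the value $g(v,v)$ on it. This
verifies (2), and (1) is trivial.
\end{proof}

\begin{corollary}
If $f$ is computed by a program of length $s$ on a connected open subset
of $\bR^n$ and has positive definite Hessian, then the Hessian metric
embeds in dimension $O(n+s)$.
\end{corollary}

\begin{proof}
The metric is $\sum_idx_i\,d(\partial_if)$. As in \cite{BS}, apply the
chain rule to the steps in reverse order. Each step requires
$\phi_j'(\lambda_j)$ and one product, so a program of length $4s$
computes all the $\partial_if$.
\end{proof}

\subsection{Symmetric spaces}\label{s:sym}
Let $\mathcal P_k$ be the manifold of pairs $(u,v)$ of positive definite
symmetric $k\times k$ matrices with $uv=1$. Its invariant metric is
$\tr(v\,du\,v\,du)=-\tr(du\,dv)$.

Let $X$ be an irreducible symmetric space of noncompact type, with base
point $o$ and isometry algebra $\fg=\mathfrak k\oplus\mathfrak p$. The
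simple Lie algebra $\fg$ has a nontrivial real representation of
dimension $O(\sqrt{\dim\fg})$, and its automorphism group has a bounded
number of components. Summing the twists of this representation, we get
\[
\pi:\fg\to\mathfrak{gl}(k,\bR),\qquad k^2=O(\dim\fg),
\]
whose isomorphism class is fixed by all automorphisms. We may assume that
$\pi(\mathfrak k)$ is skew and $\pi(\mathfrak p)$ is symmetric \cite{Mo}.
The map
\begin{equation}\label{e:cartan}
x(\exp Z\cdot o)=(e^{2\pi(Z)},e^{-2\pi(Z)}),\qquad Z\in\mathfrak p,
\end{equation}
is an equivariant embedding of $X$ into $\mathcal P_k$. It is therefore
isometric up to a constant factor.

\begin{corollary}\label{c:sym}
Let $X$ be a symmetric space of noncompact type with isometry algebra
$\fg$. Then $\emb(X)=O_\ep((\dim\fg)^{\omega/2+\ep})$ for every $\ep>0$.
\end{corollary}

\begin{proof}
The defining equations of $\mathcal P_k$ are computed by one matrix
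product, and its metric has $O(k^2)$ terms. By Theorem \ref{t:main},
$\emb(\mathcal P_k)=O_\ep(k^{\omega+\ep})$. Apply (\ref{e:cartan}) to
each irreducible factor, and add the bounds.
\end{proof}

\begin{remark}
If $\fg$ is split or complex, then $\dim\fg\le2n$, where $n=\dim X$. The
bound is then $O(n^{1.186})$ by \cite{A}, and $O_\ep(n^{9/8+\ep})$ by
\cite{O}. Conversely, a lower bound $\emb(\mathcal P_k)\ge k^{2+\ep}$ for
infinitely many $k$ would prove that $\omega>2$.
\end{remark}

\subsection{Locally symmetric spaces}
A fast algorithm for matrix multiplication is not invariant under
isometries, so it does not pass to a quotient. We use instead the scalar
equations $\alpha^t(uv-1)\alpha'=0$, which can be exchanged one at a
time.

\begin{theorem}\label{t:locsym}
Let $M$ be locally isometric to a symmetric space of noncompact type with
isometry algebra $\fg$. Let $\fg_1$ be a simple ideal of $\fg$ of the
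largest dimension. Then
\[
\emb(M)=O\bigl(\dim\fg\cdot\sqrt{\dim\fg_1}\bigr).
\]
\end{theorem}

\begin{proof}
For each irreducible factor $X_i$, take the map (\ref{e:cartan}) into
$\mathcal P_{k_i}$, making the same choice for isometric factors. Let
$E_i$ be the linear span of its image. Every isometry of $X_i$ acts on
the image by a map $(u,v)\mapsto(aua^t,(a^t)^{-1}va^{-1})$. This is clear
for the identity component. For an isometry fixing $o$, take for $a$ the
orthogonal part of an intertwiner between $\pi$ and its twist.

We thus obtain a flat bundle $E\to M$ with fibre $\bigoplus E_i$, and a
section $x$ which presents $g$. The quadratic form on $E_i$ is a positive
multiple of $-\tr(uv)$, so $\langle x,x\rangle$ is constant. Put
$k=\max k_i$ and $n=\dim M$. The rank of $E$ is $O(\dim\fg)$.

The differentials at $x(b)$ of the equations
\begin{equation}\label{e:scalar}
\alpha^t(uv-1)\alpha'=0,\qquad\alpha,\alpha'\in\bR^{k_i},
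\end{equation}
span a subspace $N_i\subset E_i^*$ of constant dimension $l_i\le k_i^2$.
On the common kernel of $N_i$ we have $\dot v=-v\dot uv$, so the form is
positive definite there. Each equation (\ref{e:scalar}) can be written as
$\sum_{\nu\le2k}\pm y_\nu^2=\text{const}$, with $y_\nu$ linear in $x$.

For $b_0\in M$, the function $h=\langle x-x(b_0),x-x(b_0)\rangle$ is
defined near $b_0$, is affine in $x$, and has a nondegenerate minimum at
$b_0$. By a ball we now mean a small sublevel set of such a function. By
Lemma \ref{l:noncompact}, it is enough to bound $\emb(K)$ for a domain
$K\subset M$.

\smallskip
\emph{Choice of equations.} Let $\hat M\to M$ be the finite covering
whose fibre is the set of local irreducible factors, and let $\hat K$ be
the preimage of $K$. For $j=1,2,\dots$, we cover the part of $\hat K$
where $l_i\ge j$ by finitely many small balls
$B_{j1},B_{j2},\dots\subset\hat M$. To each ball we attach an equation
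(\ref{e:scalar}) for the corresponding factor. Call
\[
F_{ja}=\hat K\cap\overline{B_{ja}}\setminus\bigcup_{a'<a}B_{ja'}
\]
a piece. We require that at every point of
$F_{1a_1}\cap\dots\cap F_{ja_j}$, the $j$ attached equations have
independent differentials.

Suppose that this is done up to $j-1$. At a given point, the earlier
pieces yield finitely many subspaces of $N_i$ of dimension $j-1<l_i$. The
differential of (\ref{e:scalar}) is polynomial in $(\alpha,\alpha')$, so
a generic choice avoids all of them. The same choice works on a small
ball about the point, because the earlier pieces are closed. A finite
subcover completes the step.

By Sard's theorem, we may choose the radii successively so that the
projections to $M$ of all the boundary spheres are in general position.
Each point of $M$ then lies on at most $n$ of them. A point of $\hat M$
lying in $c$ pieces with the same $j$ lies on at least $c-1$ of their
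spheres. Consequently, each point of $K$ lies in the projections of at
most
\[
l=n+\sum_il_i=O(\dim\fg)
\]
pieces, and the equations of these pieces span every $N_i$.

\smallskip
\emph{Cutting off.} For each ball $B$, projected to $M$, choose functions
$\psi_B^\pm$ of $h$ with values in $[0,1]$, extended by zero. Let
$\psi_B^+$ equal $1$ on $\overline B$ and be supported in a slightly
larger ball. Let $\psi_B^-$ be supported in $B$ and equal $1$ on a
slightly smaller ball. For a large constant $K_1$, there is a function
$\gamma_B$ of $h$, zero outside the larger ball and constant on the
smaller one, such that
\begin{equation}\label{e:I1}
(d\psi_B^+)^2+(d\psi_B^-)^2+(d(K_1h+\gamma_B))^2-K_1^2dh^2=0.
\end{equation}

For the piece $F_{ja}$, put $t=\psi^+_{B_{ja}}-\sum\psi^-_{B_{ja'}}$,
summed over those $a'<a$ for which $B_{ja'}$ meets $\overline{B_{ja}}$ in
$\hat M$. Then $t=1$ on the projection of the piece. As the shells
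between the smaller and the larger balls become thin, $K\cap\{t>0\}$
shrinks to this projection. So we may assume that each point of $K$ lies
in at most $n$ closed shells and in at most $l$ of the sets
$\{t\ge\frac13\}$.

Let $a$ be an admissible angle, equal to $0$ for $t\le\frac13$ and to
$\pi/2$ for $t\ge\frac23$. Let $y=y_\nu$ occur in the equation of the
piece, scaled so that $|y|<1$. Put $w=(1-\cos a(t))y$ and
$\Phi=\Phi(t,y)$; both extend by zero. Let $\beta(t)$ satisfy
$\beta'=(K_2-c)^{1/2}$, with $K_2$ large. By (\ref{e:cut}),
\begin{equation}\label{e:I2}
|d\Phi|^2+(d(y-w))^2+d\beta^2-dy^2-K_2\,dt^2=0.
\end{equation}
Adjoin to $x$ all the functions $\psi_B^\pm,\gamma_B,\Phi,w,\beta$ and
$w^2$. Where $t<\frac13$, the functions $\Phi,w,w^2$ vanish and $\beta$
is affine in $t$. The width is therefore $O(lk)$, and only $O(lk)$ of the
functions $w$ are nonconstant near any point.

\smallskip
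\emph{The form.} Let $\mathcal I_1$ and $\mathcal I_2$ be the sums of the
left sides of (\ref{e:I1}) and of (\ref{e:I2}), respectively. On
expanding, $dh^2$ and $dy^2$ cancel. What remains has constant
coefficients in the differentials of the adjoined functions, apart from
terms $\lambda(dx)\,d\varphi$. In these terms $\varphi$ is an adjoined
function, and $\lambda$ is a parallel functional defined near its
support. Their sum is the pairing of $dx$ with the differential of the
global section $\sum\varphi\lambda$ of $E^*$.

Add these two sections of $E^*$, one for each $\mathcal I_j$, as further
components of $x$. Locally they are linear in the adjoined functions, so
the width does not change. Now $\mathcal I_1$ and $\mathcal I_2$ are
parallel quadratic forms, and the enlarged section presents $g$ for the
form
\begin{equation}\label{e:total}
\langle~,~\rangle+\ep_1\mathcal I_1+\ep_2\mathcal I_2.
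\end{equation}

Apply Proposition \ref{p:relations} to the identities which say that
$w^2$ is the square of $w$. Consider a vector of $S_b$ that satisfies
their linearizations. Let $\dot x$ be its component in $E$. Let
$\dot x_1$ collect its components along $\psi^\pm,\gamma$, and $\dot x_2$
those along $\Phi,w,\beta$. These determine the remaining components.

If $b$ lies in the projection of a piece, then $w_\nu=y_\nu$ near $b$,
and $\sum\pm w_\nu^2$ is constant near $b$. So $\dot x$ is annihilated by
the differential of the equation of that piece. It is therefore
annihilated by all the $N_i$. Uniformly in $b\in K$, we get
\[
\langle\dot x,\dot x\rangle\ge c_0|\dot x|^2,\quad
\mathcal I_1\ge\tfrac12|\dot x_1|^2-C|\dot x|^2,\quad
\mathcal I_2\ge\tfrac12|\dot x_2|^2-C(|\dot x|^2+|\dot x_1|^2),
\]
for some $c_0,C>0$. If $\ep_1$ is small and $\ep_2$ is much smaller,
(\ref{e:total}) is positive definite on these vectors. Hence
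$\emb(K)=O(lk)$.
\end{proof}

\begin{remark}
No completeness or finiteness of volume is assumed. For split or complex
$\fg$, for example for quotients of $SL(k,\bR)/SO(k)$ and of the Siegel
upper half space, the bound is $O(n^{3/2})$. If the irreducible factors
have bounded dimension, it is linear in $n$, which is the optimal order.
For irreducible spaces of rank one and large dimension, such as ball
quotients, Theorem \ref{t:locsym} does not improve on the general
embedding theorems.
\end{remark}

\subsection{Left-invariant metrics}\label{s:left}
A left-invariant metric on $GL(k,\bR)$ has about $k^4/2$ coefficients. We
show that it can be written with fewer terms. The splitting by majority
in the next proof is the device of \cite{CLP}; a related subquadratic
identity, for Hurwitz's problem, is due to Hrube\v s \cite{H}.

\begin{lemma}\label{l:split}
There are $J=O(k^{1.83})$ bilinear forms $b_\alpha$ of rank one on
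$\bR^k$, and a $4$-linear form $\Theta(x_1,x_2,x_3,x_4)$, such that:
\begin{enumerate}
\item $\Theta$ is a linear combination of the
$b_\alpha(x_1,x_2)b_\beta(x_3,x_4)$;
\item $\Theta$ is a linear combination of the
$b_\alpha(x_1,x_4)b_\beta(x_3,x_2)$;
\item $\Theta'=(x_1\cdot x_2)(x_3\cdot x_4)-\Theta$ is a linear
combination of the $b_\alpha(x_1,x_3)b_\beta(x_2,x_4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\bR^2$, we have
\[
(x_1\cdot x_2)(x_3\cdot x_4)=(x_1\cdot x_4)(x_3\cdot x_2)
+\det(x_1,x_3)\det(x_2,x_4).
\]
Expand the $h$-th tensor power of this identity. Let $\Theta_0$ be the
sum of the terms which use the first summand at least $h/2$ times. Then
(2) holds for $\Theta_0$ with bilinear forms that are the dot product in
at least half of the tensor factors. Likewise, (3) holds with forms that
are the determinant in at least half of the factors.

We claim that each of these two families lies in the span of
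$O(h2^h3^{h/2})$ forms of rank one. They differ by a rotation of one
argument, so consider the first. Choose idempotents $e_1,e_2,e_3$ of rank
one which, together with $1$, form a basis of the $2\times2$ matrices.
The family is spanned by tensor words in $1,e_1,e_2,e_3$ with at most
$h/2$ letters different from $1$. A random word in $\{1,2,3\}^h$ matches
the nontrivial letters of a given such word with probability at least
$3^{-h/2}$. There are at most $4^h$ words to match, so $O(h3^{h/2})$
suitable words $c$ match them all. The words matched by $c$ lie in the
span of the $2^h$ tensor products of the matrices $e_{c_i}$ and
$1-e_{c_i}$, which have rank one. This proves the claim.

Let $k'=\lceil(2/\sqrt3)^h\rceil$, and let $\Theta$ be the tensor product
of $\Theta_0$ with the form $(x_1\cdot x_2)(x_3\cdot x_4)$ on
$\bR^{k'}$. Then (1) requires $4^hk'$ forms of rank one, while (2) and
(3) require $O(h2^h3^{h/2}k'^2)$. Both numbers are $O(h(8/\sqrt3)^h)$.
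Take the least $h$ with $(4/\sqrt3)^h\ge k$, and restrict to a subspace
of dimension $k$. Since $\log(8/\sqrt3)/\log(4/\sqrt3)<1.829$, the lemma
follows.
\end{proof}

\begin{theorem}
Every left-invariant metric on a connected closed subgroup of
$GL(k,\bR)$ embeds in dimension $O(k^{3.83})$. In particular, every
left-invariant metric on a connected classical matrix group of dimension
$n$ embeds in dimension $O(n^{1.92})$.
\end{theorem}

\begin{proof}
The metric extends to a left-invariant metric on the identity component
of $GL(k,\bR)=\{(u,v):vu=1\}$. Let $p_i$ be the rows of $v$ and $q_j$ the
columns of $u$. For suitable constants $\Lambda_{ijlm}$,
\[
g=\sum\Lambda_{ijlm}\,(p_i\cdot dq_j)(p_l\cdot dq_m).
\]
Write each product $(p_i\cdot dq_j)(p_l\cdot dq_m)$ as
\begin{multline*}
\bigl[\Theta(p_i,dq_j,p_l,dq_m)+\Theta(dp_i,q_j,p_l,dq_m)\bigr]\\
-\Theta(dp_i,q_j,p_l,dq_m)+\Theta'(p_i,dq_j,p_l,dq_m),
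\end{multline*}
and apply (1), (2) and (3) of Lemma \ref{l:split} to the three parts,
respectively. Collecting terms, we obtain
\[
g=\sum_{\beta,l,m}df_{\beta lm}\,b_\beta(p_l,dq_m)
+\sum_{\alpha,i,m}f'_{\alpha im}\,b_\alpha(dp_i,dq_m)
+\sum_{\beta,j,m}f''_{\beta jm}\,b_\beta(dq_j,dq_m).
\]
Here $f,f',f''$ are linear combinations of the $2k^2J$ functions
$b_\alpha(p_i,q_j)$ and $b_\alpha(p_i,p_l)$. Since the $b_\alpha$ have
rank one, each of these functions is a single product of linear forms,
and each of the $3k^2J$ terms of $g$ has the form required in Theorem
\ref{t:main}. The equations $vu=1$ take $O(k^3)$ further steps. Theorem
\ref{t:main} now gives the bound $O(k^2J+k^3)=O(k^{3.83})$. For a
classical group, $k^2=O(n)$.
\end{proof}

\end{document}
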